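\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\vol}{vol}

\title{Contact Sets And The Morse-Type Bigness Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xiao's bigness criterion for the difference of a pseudo-effective class and a movable class on a compact K\"ahler manifold. It consists in solving one linear equation and integrating a pointwise inequality over the contact set of an envelope. The Calabi--Yau theorem is not used, and the manifold is never blown up.
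\end{abstract}

\maketitle

\section{Introduction}

For nef line bundles $A,B$ on an $n$-dimensional projective manifold, Demailly's holomorphic Morse inequalities \cite{Dem85} yield the bound
$$\vol(A-B)\geq A^n-nA^{n-1}\cdot B$$
(see \cite{Tra95}). So a single comparison of intersection numbers can show that $A-B$ is big.

The same bound was conjectured in \cite[Conjecture 10.1]{BDPP13} for nef $(1,1)$-classes $\alpha,\beta$ on a compact K\"ahler manifold. Sharpening arguments of Chiose \cite{Chi16} and Xiao \cite{Xia15}, Popovici \cite{Pop16} proved its qualitative part: $\alpha-\beta$ contains a K\"ahler current as soon as $\alpha^n>n\alpha^{n-1}\cdot\beta$. The bound itself was proved by Witt Nystr\"om \cite{WN19} on projective manifolds, and recently by Tosatti \cite{Tos26} in general.

When $\alpha$ is only pseudo-effective, its powers have to be replaced by the movable intersections $\langle\alpha^k\rangle$. The class $\beta$, however, cannot be an arbitrary pseudo-effective class.

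\begin{example}\label{eg}
(see \cite[Example 3.8]{Tra95})
On the blow-up of $\mathbb{P}^2$ at a point, let $\alpha$ be the pull-back of the class of a line, $E$ the exceptional curve and $\beta=2E$. Then $\alpha^2-2\alpha\cdot\beta=1$, while $\alpha-\beta$ has degree $-1$ against the nef class $\alpha-E$.
\end{example}

Xiao showed that it is enough for $\beta$ to be movable, that is, to have no negative part in its divisorial Zariski decomposition. The purpose of this note is to give a simpler proof of his theorem.

\begin{theorem}\label{thm main}
(\cite[Theorem 1.1]{Xia14})
On an $n$-dimensional compact K\"ahler manifold $X$, consider a pseudo-effective class $\alpha$ and a movable class $\beta$ in $H^{1,1}(X,\mathbb{R})$. If
$$\vol(\alpha)-n\langle\alpha^{n-1}\rangle\cdot\beta>0,$$
then $\alpha-\beta$ contains a K\"ahler current.
\end{theorem}

The proof in \cite{Xia14} has two stages. First, two successive modifications, a Fujita-type approximation and a comparison of movable intersections under modifications reduce the statement to nef classes. Then Popovici's theorem is applied. Its proof, like that of \cite{Tos26}, combines a Hahn--Banach argument with Yau's solution of the Calabi conjecture \cite{Yau78}. (There is also a heat kernel approach to the nef case \cite{LMMQ26}, which on a general K\"ahler manifold assumes a nonvanishing hypothesis.)

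We keep the Hahn--Banach argument, in the form of Lamari's lemma, and replace all the rest. Here is the proof when $\alpha$ is a K\"ahler class and $\beta$ contains a K\"ahler form $b$. If $\alpha-\beta$ is not pseudo-effective, Lamari's lemma and a linear equation give a smooth form $\theta\in\alpha$ such that $\theta-b$ is positive definite at no point. Hence $\theta^n\leq n\theta^{n-1}\wedge b$ wherever $\theta\geq0$. This applies on the zero set $D$ of the largest nonpositive $\theta$-psh function $V$, and $D$ carries the whole volume of $\alpha$. So
$$\alpha^n\leq\int_D\theta^n\leq n\int_D\theta^{n-1}\wedge b\leq n\int_X(\theta+dd^cV)^{n-1}\wedge b=n\alpha^{n-1}\cdot\beta .$$
The envelope $V$ makes sense in any big class, and the three inequalities do not require $b$ to be closed. We can therefore treat a movable class by cutting off one of its currents near the poles, and no reduction to the nef case is needed. Besides Lamari's lemma and linear elliptic theory, we use only Bedford--Taylor theory and Demailly's regularization, on which the notions in the statement are built.

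\begin{remark}
The use of Lamari's lemma in this problem is due to Chiose \cite{Chi16}. Yang \cite{Yan19} combined that lemma with Gauduchon's linear theory \cite{Gau77} to find a representative with a negative eigenvalue at every point, and a similar trace equation is used in \cite[Proposition 5.3]{LMMQ26}. Computing volumes on contact sets goes back to Berman and Demailly \cite{Ber09, BD12}. It is the basis of \cite{WN19}, where the obstacle is built from an ample divisor; see also \cite{GL22} for envelopes in related questions on hermitian manifolds. Our contribution is the observation that the linear equation provides the right obstacle on any K\"ahler manifold, together with the direct treatment of movable classes.
\end{remark}

If Lamari's lemma is replaced by its refinement in \cite{Tos26}, a few more lines give the quantitative statement as well. It is known, by \cite{Tos26} and \cite[Proposition 1.1]{Xia14}, and it plays no role in our proof of Theorem \ref{thm main}.

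\begin{theorem}\label{thm quant}
For $\alpha$ pseudo-effective and $\beta$ movable on an $n$-dimensional compact K\"ahler manifold,
$$\vol(\alpha-\beta)\geq\vol(\alpha)-n\langle\alpha^{n-1}\rangle\cdot\beta .$$
\end{theorem}

\section{Technical preliminaries}

Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$, and $\omega$ stands both for a fixed K\"ahler form and for its class.

\subsection{Gauduchon forms}

By a \emph{Gauduchon form} we mean a smooth strictly positive $(n-1,n-1)$-form $\Omega$ with $dd^c\Omega=0$. For $\gamma\in H^{1,1}(X,\mathbb{R})$, the integral of $\Omega$ against a form or current in $\gamma$ depends only on $\gamma$, and is written $\gamma\cdot\Omega$. The following is an application of the Hahn--Banach theorem.

\begin{proposition}\label{prop lamari}
(see \cite[Lemme 3.3]{Lam99})
If $\gamma\cdot\Omega\geq0$ for every Gauduchon form $\Omega$, then $\gamma$ is pseudo-effective.
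\end{proposition}

\begin{proposition}\label{prop linear}
(cf. \cite{Gau77})
Let $\Omega$ be a Gauduchon form and $\nu$ a smooth real $(n,n)$-form with $\int_X\nu=\gamma\cdot\Omega$. Then there is a smooth form $\theta\in\gamma$ with $\theta\wedge\Omega=\nu$.
\end{proposition}

\begin{proof}
The elliptic operator $f\mapsto dd^cf\wedge\Omega$ has index zero, as one sees by deforming $\Omega$ linearly to $\omega^{n-1}$. Its kernel consists of the constants, by the maximum principle. Its image thus has codimension one, and by Stokes' formula it is the space of $(n,n)$-forms of integral zero. Take a smooth $\theta_0\in\gamma$, solve $dd^cf\wedge\Omega=\nu-\theta_0\wedge\Omega$, and put $\theta=\theta_0+dd^cf$.
\end{proof}

\subsection{Movable cohomology classes}

Movable classes are the modified nef classes of \cite{Bou04}. We use them through the following property, which is their definition combined with Demailly's regularization theorem \cite{Dem92}.

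\begin{proposition}\label{prop movable}
(see \cite[Theorem 2.1, Definition 2.2 and Proposition 3.2]{Bou04})
Let $\beta$ be movable, $\delta>0$, and let $\sigma$ be a smooth form in $\beta+\delta\omega$. There are an analytic set $Z$ of codimension at least two, possibly empty, and a positive current $S=\sigma+dd^c\psi$ such that $\psi$ is smooth on $X\setminus Z$ and tends to $-\infty$ along $Z$.
\end{proposition}

A closed positive $(1,1)$-current has no mass on such a set $Z$, by the support theorem \cite[Chapter III, \S2]{Dem12}.

\subsection{Movable intersections}\label{sec mov}

We need three basic facts on bounded psh functions $u,v,u_j$ on an open subset of $\mathbb{C}^n$.
\begin{enumerate}
\item[(P1)] If $u_j$ decreases to $u$, then $(dd^cu_j)^k\to(dd^cu)^k$ weakly \cite[Theorem 2.1]{BT82}.
\item[(P2)] For a relatively compact ball $B$, there is a bounded psh function $\widetilde u\geq u$, equal to $u$ outside $B$, with $(dd^c\widetilde u)^n=0$ on $B$ \cite[Proposition 9.1]{BT82}.
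\item[(P3)] If $u\leq v$, then $\mathbf{1}_{\{u=v\}}(dd^cu)^n\leq(dd^cv)^n$. Indeed, $(dd^c\max(u+\delta,v))^n$ agrees with $(dd^cu)^n$ on $\{u+\delta>v\}$ by \cite[\S4]{BT87}, and (P1) applies as $\delta\downarrow0$.
\end{enumerate}

Among the equivalent constructions of movable intersections admitted in \cite{Xia14}, we take that of \cite{BEGZ10}. Let $\alpha$ be a big class and $\theta\in\alpha$ any smooth form. Put
$$V=\sup\{\varphi:\ \varphi\text{ is $\theta$-psh and }\varphi\leq0\},\qquad T=\theta+dd^cV .$$
The function $V$ is $\theta$-psh, and it is locally bounded on the complement $U$ of a proper analytic subset. The extension by zero of the Bedford--Taylor power $T^k$ from $U$ to $X$ is a closed positive current $\langle T^k\rangle$, which has no mass on proper analytic subsets. Its class does not depend on $\theta$, and is by definition $\langle\alpha^k\rangle$. For $\alpha$ merely pseudo-effective, one defines
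\begin{equation}\label{eq limit}
\langle\alpha^k\rangle=\lim_{\varepsilon\downarrow0}\langle(\alpha+\varepsilon\omega)^k\rangle .
\end{equation}

The volume $\vol(\alpha)$ is the supremum of $\int_XR_{ac}^n$ over the positive currents $R\in\alpha$, where $R_{ac}$ is the absolutely continuous part, and it is zero if there is no such current \cite{Bou02}. Clearly $\vol(\alpha)\leq\vol(\alpha+\varepsilon\omega)$. For big $\alpha$ one has $\vol(\alpha)=\int_UT^n$. For all of this see \cite[Section 1]{BEGZ10}, in particular Definition 1.17 and Proposition 1.18.

\section{Proof of the main results}

We need one lemma for each of the two classes. The first replaces a movable class by smooth semipositive forms, which need not be closed.

\begin{lemma}\label{lem cutoff}
Let $\beta$ be movable, $\delta>0$ and $\beta'=\beta+\delta\omega$. There are smooth $(1,1)$-forms $b_j\geq0$ on $X$ such that
\begin{enumerate}
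\item[(a)] $\int_Xb_j\wedge\Omega\to\beta'\cdot\Omega$ for every Gauduchon form $\Omega$;
\item[(b)] $\int_XR\wedge b_j\leq\{R\}\cdot\beta'$ for every $j$ and every closed positive $(n-1,n-1)$-current $R$ with no mass on proper analytic subsets.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $S=\sigma+dd^c\psi$ and $Z$ from Proposition \ref{prop movable}. Let $\kappa$ be a smooth convex function on $\mathbb{R}$ with $\kappa'=0$ near $-\infty$ and $\kappa'=1$ near $+\infty$. The functions $\psi_j=\kappa(\psi+j)$ and $g_j=\kappa'(\psi+j)$ are smooth on $X$. Each $g_j$ vanishes near $Z$, and $g_j$ increases to $\mathbf{1}_{X\setminus Z}$. Put $b_j=g_jS$. Then (a) holds because $S$ has no mass on $Z$.

By convexity, $b_j\leq g_j\sigma+dd^c\psi_j$. As $R$ is closed, positive and has no mass on $Z$,
$$\int_XR\wedge b_j\leq\int_Xg_j\,R\wedge\sigma\longrightarrow\{R\}\cdot\beta' .$$
The left-hand side increases with $j$, which gives (b).
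\end{proof}

The second lemma is a special case of a formula of Di Nezza and Trapani \cite{DT21}, whose proof relies on second order regularity of envelopes. We prove it directly, so that no such theorem enters the argument.

\begin{lemma}\label{lem contact}
Let $\alpha$ be big, let $\theta,V,T,U$ be as in Section \ref{sec mov}, and let $D=\{x\in U:V(x)=0\}$ be the contact set. Then $\theta\geq0$ at each point of $D$, and for every smooth $(1,1)$-form $b\geq0$,
$$\vol(\alpha)\leq\int_D\theta^n,\qquad\int_D\theta^{n-1}\wedge b\leq\int_X\langle T^{n-1}\rangle\wedge b .$$
\end{lemma}

\begin{proof}
We show that $T^n\leq\mathbf{1}_D\theta^n$ and $\mathbf{1}_D\theta^{n-1}\wedge b\leq T^{n-1}\wedge b$ as measures on $U$. Work in a small coordinate ball, where $\theta=dd^ch$ with $h$ smooth and $u=h+V$ is bounded and psh. We have $u\leq h$, with equality exactly on $D$. So at a point of $D$ the function $h$ inherits from $u$ the sub-mean value inequality on complex lines, and Taylor's formula gives $\theta\geq0$ there.

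\emph{First inequality.} A point outside $D$ is the centre of a small ball $B$ with $\sup_{\overline B}u<\inf_{\overline B}h$. The function $\widetilde u$ of (P2) is then at most $h$, by the maximum principle. Thus $\widetilde u-h$, extended by $V$, competes in the definition of $V$, and so $\widetilde u=u$. Hence $T^n=0$ outside $D$. For $\delta>0$, the function $h+\delta|z|^2$ is psh near $D$, and (P3) gives
$$\mathbf{1}_DT^n\leq\mathbf{1}_D\big(dd^c(u+\delta|z|^2)\big)^n\leq\mathbf{1}_D\big(\theta+\delta\,dd^c|z|^2\big)^n .$$
Now let $\delta\to0$.

\emph{Second inequality.} Let $x\in D$ be a Lebesgue density point of $D$. We use the usual rescaling for obstacle problems,
$$w_r(z)=r^{-2}V(x+rz),\qquad|z|<2 .$$
For a constant $C$ independent of small $r$, the functions $w_r+C|z|^2$ are psh. They are uniformly bounded above and vanish at $0$, so they form a relatively compact family in $L^1_{loc}$. By the choice of $x$, the measure of $\{w_r\neq0\}$ tends to $0$ with $r$. Hence $w_r\to0$ in $L^1_{loc}$. If $\rho_r$ is the standard radial mollifier of radius $r$, it follows that
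$$\partial_j\bar\partial_k(V*\rho_r)(x)=\partial_j\bar\partial_k(w_r*\rho_1)(0)\longrightarrow0 .$$
So the smooth semipositive forms $T_r=dd^c(u*\rho_r)$ converge to $\theta$ almost everywhere on $D$. On the other hand, $T_r^{n-1}\wedge b\to T^{n-1}\wedge b$ weakly, by (P1). For a test function $g\geq0$, Fatou's lemma gives
\[
\int_Dg\,\theta^{n-1}\wedge b\leq\lim_{r\to0}\int g\,T_r^{n-1}\wedge b=\int g\,T^{n-1}\wedge b .\qedhere
\]
\end{proof}

\subsection{Theorem \ref{thm main}}

\begin{proof}[Proof of Theorem \ref{thm main}]
Put $\alpha'=\alpha+\varepsilon\omega$ and $\beta'=\beta+2\varepsilon\omega$. The class $\alpha'$ is big. By \eqref{eq limit} and $\vol(\alpha')\geq\vol(\alpha)$, we can fix $\varepsilon>0$ so small that
\begin{equation}\label{eq M}
M:=\vol(\alpha')-n\langle(\alpha')^{n-1}\rangle\cdot\beta'>0 .
\end{equation}
It suffices to find a positive current in $\alpha'-\beta'$, since adding $\varepsilon\omega$ to it gives a K\"ahler current in $\alpha-\beta$.

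Suppose there is none. By Proposition \ref{prop lamari}, some Gauduchon form $\Omega$ satisfies $\alpha'\cdot\Omega<\beta'\cdot\Omega$. By Lemma \ref{lem cutoff}(a), $\alpha'\cdot\Omega<\int_Xb\wedge\Omega$ for $b=b_j$ with $j$ large. Proposition \ref{prop linear} then gives a smooth form $\theta\in\alpha'$ and a constant $c<0$ such that
$$(\theta-b)\wedge\Omega=c\,\omega^n .$$
In particular, $\theta-b$ is positive definite at no point of $X$.

Next we note that, at any point where $\theta\geq0$ and $\theta-b$ is not positive definite,
\begin{equation}\label{eq pointwise}
\theta^n\leq n\,\theta^{n-1}\wedge b .
\end{equation}
This is clear if $\theta$ is degenerate. Otherwise, let $\lambda_1,\dots,\lambda_n\geq0$ be the eigenvalues of $b$ with respect to $\theta$. One of them is at least $1$, and $n\theta^{n-1}\wedge b=(\sum\lambda_i)\,\theta^n$.

Let $T$ and $D$ be the current and the contact set attached to $\theta$. Lemma \ref{lem contact}, inequality \eqref{eq pointwise} and Lemma \ref{lem cutoff}(b) give
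$$\vol(\alpha')\leq\int_D\theta^n\leq n\int_D\theta^{n-1}\wedge b\leq n\int_X\langle T^{n-1}\rangle\wedge b\leq n\langle(\alpha')^{n-1}\rangle\cdot\beta' .$$
This contradicts \eqref{eq M}.
\end{proof}

\begin{remark}
The codimension of $Z$ is used only for Lemma \ref{lem cutoff}(a). In Example \ref{eg}, the cut-off would lose the mass carried by $E$.
\end{remark}

\begin{remark}
If $\alpha,\beta$ are nef and $\alpha^n>n\alpha^{n-1}\cdot\beta$, then $\alpha',\beta'$ are K\"ahler classes and \eqref{eq M} is an inequality between ordinary intersection numbers. One can take for $b$ a K\"ahler form in $\beta'$ and omit Lemma \ref{lem cutoff}. Thus the theorem of \cite{Pop16}, and for $\beta=0$ that of Demailly and P\u{a}un \cite[Theorem 0.5]{DP04}, are also obtained without the Calabi--Yau theorem.
\end{remark}

\subsection{Theorem \ref{thm quant}}

The case $n=1$ is trivial, so let $n\geq2$. Gauduchon forms are then the powers $\chi^{n-1}$ of Gauduchon metrics $\chi$. We use the following special case of Tosatti's refinement of Lamari's lemma, which is again proved by Hahn--Banach separation. It was first combined with a trace equation in \cite[Proposition 5.3]{LMMQ26}.

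\begin{proposition}\label{prop tosatti}
(see \cite[Proposition 2.3]{Tos26})
Let $\gamma\in H^{1,1}(X,\mathbb{R})$ and let $\mu$ be a smooth positive volume form. Suppose that for each Gauduchon form $\Omega$ there is a smooth $(1,1)$-form $\xi>0$ with $\xi^n\geq\mu$ and $\gamma\cdot\Omega\geq\int_X\xi\wedge\Omega$. Then $\gamma$ contains a positive current $R$ with $R_{ac}^n\geq\mu$ almost everywhere.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm quant}]
We may assume that the right-hand side is positive. Let $\alpha',\beta',M$ be as in \eqref{eq M}, and fix a smooth positive volume form $\mu$ of mass $M$. Given a Gauduchon form $\Omega=\chi^{n-1}$, let $\xi$ be the conformal multiple of $\chi$ with $\xi^n=\mu$. We claim that
$$(\alpha'-\beta')\cdot\Omega\geq\int_X\xi\wedge\Omega .$$

If not, Lemma \ref{lem cutoff}(a) and Proposition \ref{prop linear} give $b=b_j$, a smooth form $\theta\in\alpha'$ and a constant $c<1$ with $(\theta-b)\wedge\Omega=c\,\xi\wedge\Omega$. This says that the eigenvalues of $\theta-b$ with respect to $\xi$ have mean $c$. At a point where $\theta-b>0$, the eigenvalues $\lambda_i$ of $b$ with respect to $\theta$ lie in $[0,1)$, so that $1-\sum\lambda_i\leq\prod(1-\lambda_i)$. Together with the arithmetic-geometric mean inequality, this gives
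$$\theta^n-n\theta^{n-1}\wedge b\leq(\theta-b)^n\leq c^n\mu$$
at such a point. At the remaining points of the contact set $D$ of $\theta$ we have \eqref{eq pointwise}. By Lemmas \ref{lem contact} and \ref{lem cutoff}(b),
$$M\leq\int_D\big(\theta^n-n\theta^{n-1}\wedge b\big)\leq\max(c,0)^nM<M ,$$
which is absurd. This proves the claim.

Proposition \ref{prop tosatti} now yields
$$\vol(\alpha-\beta)\geq\vol(\alpha'-\beta')\geq M\geq\vol(\alpha)-n\langle(\alpha')^{n-1}\rangle\cdot\beta' ,$$
and we conclude by \eqref{eq limit} on letting $\varepsilon\to0$.
\end{proof}

\end{document}
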